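\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=black]{hyperref}

\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcF}{\mathcal{F}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The canonical bundle formula on finite covers]
{On the failure of the canonical bundle formula on finite covers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

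\begin{abstract}
We show that in positive characteristic the canonical bundle formula cannot be restored by passing to a finite cover of the base, separable or not. In characteristics two and three we construct a klt log Fano threefold with a Mori fibration onto a surface, no finite cover of which has pseudo-effective anticanonical divisor. It yields a klt log Fano contraction whose base has no log canonical finite cover. A variant with a non-log-canonical boundary exists in every other positive characteristic. This answers a question of Witaszek.
\end{abstract}

\maketitle

\section{Introduction}

Inductive arguments in the Minimal Model Program pass from a fibration to its base. In characteristic zero this is made possible by the canonical bundle formula. If $(X,\Delta)$ is a projective Kawamata log terminal (klt) pair, $\phi\colon X\to Z$ is a contraction, and $K_X+\Delta\sim_{\mbQ}\phi^*L$, then $L\sim_{\mbQ}K_Z+\Delta_Z$ for a klt pair $(Z,\Delta_Z)$ (see \cite[Theorem 0.2]{ambro}). In characteristic $p>0$ the formula fails. For instance, Tanaka \cite{tanaka} found klt Mori fibre spaces with non-klt bases when $p\in\{2,3\}$.

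Witaszek \cite{witaszek} proposed to recover the formula on a cover of the base. Suppose that the generic fibre of $\phi$ is a smooth curve and that the horizontal coefficients of $\Delta$ are at most one. He showed that there is a finite purely inseparable morphism $f\colon T\to Z$ with
\begin{equation}\label{eq:weak}
f^*L\sim_{\mbQ} tf^*K_Z+(1-t)K_T+E
\end{equation}
for some $0\le t\le 1$ and $E\geq 0$ (\cite[Theorem 3.4]{witaszek}). When $\dim X\le 3$ and $L$ is nef of maximal nef dimension, he removed the parameter $t$ and obtained
\begin{equation}\label{eq:strong}
f^*L\sim_{\mbQ}K_T+\Gamma\quad\text{with $\Gamma$ pseudo-effective}
\end{equation}
(\cite[Theorem 3.8]{witaszek}). Two points were left open. The first is whether \eqref{eq:strong} needs the assumption on the nef dimension. The second is what can be said about the singularities of $T$; as he observed, the base in Tanaka's example has a smooth purely inseparable cover.

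The aim of this article is to show that both hopes fail, even if one allows arbitrary finite covers.

\begin{thmi}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p\in\{2,3\}$. There exist a projective $\mbQ$-factorial three-dimensional klt pair $(X,\Delta)$ over $k$ and a Mori fibre space $\phi\colon X\to Z$ with generic fibre $\mbP^1$ such that
\begin{enumerate}
\item $K_X+\Delta\sim_{\mbQ}0$ and $\Delta$ is big, so that $X$ is of Fano type, and
\item $-K_W$ is not pseudo-effective for any normal projective surface $W$ admitting a surjective morphism $W\to Z$.
\end{enumerate}
\end{thmi}

Here $L=0$, so \eqref{eq:strong} holds on no finite cover of $Z$, nor on any alteration. In particular, a value of $t$ strictly between zero and one cannot be avoided in \eqref{eq:weak}.

The next result concerns singularities.

\begin{thmi}\label{thm:local}
Let $k$ be an algebraically closed field of characteristic $p\in\{2,3\}$. There exist a four-dimensional klt pair $(Y,\Delta_Y)$ over $k$ and a contraction $Y\to U$ with generic fibre $\mbP^1$ such that
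\begin{enumerate}
\item $-(K_Y+\Delta_Y)$ is ample over $U$, and
\item there is no log canonical pair $(W,\Delta_W)$ with $W$ a finite cover of $U$.
\end{enumerate}
\end{thmi}

The threefold of Theorem \ref{thm:main} also cannot be reached from Frobenius split varieties.

\begin{thmi}\label{thm:fsplit}
In characteristics two and three there exists a projective threefold of Fano type which is not the image of any globally $F$-split normal projective variety, of any dimension.
\end{thmi}

For $p\geq5$ we obtain less: our boundary is not log canonical. However, \cite[Theorem 3.8]{witaszek} restricts only the horizontal coefficients. Hence the following result, together with Theorem \ref{thm:main}, shows that its assumption on the nef dimension is necessary in every positive characteristic.

\begin{thmi}\label{thm:allp}
Let $k$ be an algebraically closed field of characteristic $p\geq 5$. There exist a projective three-dimensional log pair $(X,\Delta)$ over $k$ with $K_X+\Delta\sim_{\mbQ}0$ and a Mori fibre space $\phi\colon X\to Z$ with generic fibre $\mbP^1$, such that the horizontal coefficients of $\Delta$ are less than one and $Z$ satisfies Theorem \ref{thm:main}(2).
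\end{thmi}

We do not decide whether Theorems \ref{thm:main}--\ref{thm:fsplit} hold for $p\geq5$.\\

Let us place these results among earlier work. Canonical bundle formulas in positive characteristic are known for relative dimension one with large coefficients (\cite{ctx}), for $F$-split fibres (\cite{ds}), and under further hypotheses on the geometric generic fibre (\cite{benozzo}). Formulas in the spirit of \eqref{eq:weak} for fibrations by curves of arithmetic genus one are proved in \cite{cwz}. The counterexamples closest to ours are those of \cite{tanaka} and \cite[Example 3.5]{witaszek}. The latter rules out powers of Frobenius, but another purely inseparable cover repairs it. Our construction borrows two known devices. Boundaries containing a purely inseparable multisection come from \cite{tanaka,witaszek}. Blow-ups along the graph of Frobenius are a familiar source of pathological surfaces (see for example \cite{bernasconi}).

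\subsection*{An idea of the proof}
Let $k(Z)=k(x,y)$, and let $T$ be the normalisation of $Z$ in $k(x,y^{1/p})$. Up to Frobenius, the finite covers $W\to Z$ fall into two classes. Either $y$ is not a $p$-th power on $W$, or $W$ factors through $T$ and $x$ is not a $p$-th power on $W$. In the first case we bound $K_W$ from below by a convex combination of $K_Z$ and the divisor of $dy$. In the second case we use $K_T$ and $dx$ in the same way. Thus two nef classes, one for each case, suffice to exclude all covers.

It remains to find a surface on which neither $-K_Z$ nor $-K_T$ is pseudo-effective, while a convex combination of the two is effective and comes from a klt threefold. We obtain $Z$ by weighted blow-ups of $\mbP^1\times\mbP^1$ at the points where the diagonal meets the graph of Frobenius. The threefold is a toroidal modification of a $\mbP^1$-bundle with the multisection $z^p=y$.

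\subsection{Outline of the paper}
Section \ref{s:prelim} collects facts on differential forms and covers. In Section \ref{s:obstruction} we prove the criterion that excludes all finite covers. In Section \ref{s:construction} we construct the fibrations and prove Theorems \ref{thm:main} and \ref{thm:allp}. In Section \ref{s:applications} we deduce Theorems \ref{thm:local} and \ref{thm:fsplit}.

\subsection{Notation and conventions}
\begin{itemize}
\item Varieties are defined over an algebraically closed field $k$ of characteristic $p>0$.
\item A \emph{finite cover} is a finite surjective morphism of normal varieties. It may be inseparable. Weil $\mbQ$-divisors can be pulled back along finite covers.
\item A \emph{contraction} is a projective surjective morphism $\phi\colon X\to Z$ of normal varieties with $\phi_*\mcO_X=\mcO_Z$.
\item In a \emph{log pair} $(X,\Delta)$, the variety $X$ is normal, $\Delta\geq0$, and $K_X+\Delta$ is $\mbQ$-Cartier. A projective variety $X$ is of \emph{Fano type} if $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$.
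\item We write $D\succeq D'$ if $D-D'$ is $\mbQ$-linearly equivalent to an effective $\mbQ$-divisor.
\item A Weil $\mbQ$-divisor $D$ is \emph{pseudo-effective} if $D+A\succeq0$ for all ample $\mbQ$-divisors $A$. On a normal projective surface this implies $D\cdot\alpha\geq0$ for every nef $\mbQ$-Cartier divisor $\alpha$.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

We refer to \cite{kollar} for singularities of pairs and to \cite{fulton} for toric varieties.

Let $\theta$ be a nonzero rational one-form on a normal surface $S$. For a prime divisor $E$ with uniformiser $s$, let $\ord_E\theta$ be the largest integer $m$ such that $s^{-m}\theta$ is regular at the generic point of $E$. Set $\ddiv_S\theta=\sum_E(\ord_E\theta)E$.

\begin{lemma}\label{lem:forms}
Let $f\colon S'\to S$ be a finite cover of surfaces, and let $\theta,\theta'$ be rational one-forms on $S$.
\begin{enumerate}
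\item If $\theta\wedge\theta'\neq0$, then $K_S\succeq\ddiv_S\theta+\ddiv_S\theta'$.
\item If $f^*\theta\neq0$, then $\ddiv_{S'}f^*\theta\geq f^*\ddiv_S\theta$.
\item If $f$ is separable, then $K_{S'}\succeq f^*K_S$.
\item If $k(S')=k(S)(h^{1/p})$ with $h\in k(S)\setminus k(S)^p$, then
\[
K_{S'}\sim_{\mbQ}f^*\Big(K_S-\big(1-\tfrac1p\big)\ddiv_S dh\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first three statements hold because wedge products and pullbacks of regular forms are regular.

For (4), let $\mcF\subseteq T_S$ be the foliation annihilated by $dh$. Its quotient $\rho\colon S\to S/\mcF$ has function field $k(S)^p(h)$. By the formula of Rudakov--Shafarevich and Ekedahl (\cite{rs}, \cite[Corollary 3.4]{ekedahl}),
\[
\rho^*K_{S/\mcF}\sim K_S+(p-1)K_{\mcF},\qquad\text{where }\mcO_S(K_{\mcF})=\mcF^\vee.
\]
In codimension one, $\Omega^1_S$ is an extension of $\mcO_S(K_{\mcF})$ by $\mcO_S(\ddiv_S dh)$. Hence $K_{\mcF}\sim K_S-\ddiv_S dh$. Finally, $\rho\circ f$ is the Frobenius morphism of $S'$, so $f^*\rho^*K_{S/\mcF}\sim pK_{S'}$.
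\end{proof}

We shall also use the following standard fact. Let $K$ be the function field of a surface and let $h\in K\setminus K^p$. Then $dh\neq0$, and for $g\in K$ we have
\begin{equation}\label{eq:wedge}
dg\wedge dh=0\iff g\in K^p(h).
\end{equation}

\section{Canonical divisors of finite covers}\label{s:obstruction}

The goal of this section is Theorem \ref{thm:criterion}. It rests on a lower bound which holds for covers of arbitrary degree.

\begin{proposition}\label{prop:bound}
Let $f\colon W\to S$ be a finite cover of surfaces of inseparable degree $q$. Suppose that $g\in k(S)$ is not a $p$-th power in $k(W)$. Then
\[
K_W\succeq f^*\Big(\tfrac1qK_S+\big(1-\tfrac1q\big)\ddiv_S dg\Big).
\]
\end{proposition}

\begin{proof}
Factor $f$ as $W=S_e\to\cdots\to S_0\to S$, where $S_0\to S$ is separable, $q=p^e$, and $k(S_{i+1})=k(S_i)(h_i^{1/p})$. We omit pullbacks from the notation and set $N=\ddiv_Sdg$. The form $dg$ is nonzero on every $S_i$, so $\ddiv_{S_i}dg\geq N$ by Lemma \ref{lem:forms}(2).

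Since $g\notin k(S_{i+1})^p=k(S_i)^p(h_i)$, we have $dg\wedge dh_i\neq0$ on $S_i$ by \eqref{eq:wedge}. Lemma \ref{lem:forms}(1) gives $K_{S_i}-\ddiv_{S_i}dh_i\succeq N$. By Lemma \ref{lem:forms}(4),
\[
K_{S_{i+1}}\sim_{\mbQ}\tfrac1pK_{S_i}+\big(1-\tfrac1p\big)\big(K_{S_i}-\ddiv_{S_i}dh_i\big)
\succeq\tfrac1pK_{S_i}+\big(1-\tfrac1p\big)N.
\]
Equivalently, $K_{S_{i+1}}-N\succeq\frac1p(K_{S_i}-N)$. As $K_{S_0}\succeq K_S$, we conclude that $K_W-N\succeq\frac1q(K_S-N)$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $Z$ be a normal projective surface, let $x,y\in k(Z)$ satisfy $dx\wedge dy\neq0$, and set $N=\ddiv_Zdy$. Suppose that there are nef $\mbQ$-Cartier divisors $\alpha$ and $\beta$ on $Z$ such that
\begin{align*}
K_Z\cdot\alpha&>0, & N\cdot\alpha&\geq0,\\
\Big(K_Z-\big(1-\tfrac1p\big)N\Big)\cdot\beta&>0, & N\cdot\beta&\leq0.
\end{align*}
Then $-K_W$ is not pseudo-effective for any normal projective surface $W$ with a surjective morphism $f\colon W\to Z$.
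\end{theorem}

\begin{proof}
Pseudo-effectivity is preserved by birational pushforward. By Stein factorisation we may therefore assume that $f$ is finite.

Let $e$ be the largest integer with $k(Z)^{1/p^e}\subseteq k(W)$. The normalisation of $Z$ in $k(W)^{p^e}$ is a Frobenius twist of $W$. Its anticanonical divisor is pseudo-effective if and only if $-K_W$ is. Replacing $W$ by this twist, we may assume that $e=0$. Since $k(Z)^{1/p}=k(Z)(x^{1/p},y^{1/p})$, at least one of $x$ and $y$ is now not a $p$-th power in $k(W)$.

Suppose first that $y$ is not a $p$-th power. Proposition \ref{prop:bound} with $g=y$ gives
\[
K_W\cdot f^*\alpha\geq(\deg f)\Big(\tfrac1qK_Z\cdot\alpha+\big(1-\tfrac1q\big)N\cdot\alpha\Big)>0.
\]

Otherwise $f$ factors through the normalisation $\tau\colon T\to Z$ of $Z$ in $k(Z)(y^{1/p})$, and $x$ is not a $p$-th power in $k(W)$. We apply Lemma \ref{lem:forms}(4) to $\tau$, and then to the extension $k(T)(x^{1/p})=k(Z)^{1/p}$ of $k(T)$. This gives
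\[
K_T\sim_{\mbQ}\tau^*\Big(K_Z-\big(1-\tfrac1p\big)N\Big),\qquad
\tfrac1p\tau^*K_Z\sim_{\mbQ}K_T-\big(1-\tfrac1p\big)\ddiv_Tdx.
\]
It follows that
\[
\ddiv_Tdx\sim_{\mbQ}\tau^*(K_Z-N)\sim_{\mbQ}K_T-\tfrac1p\tau^*N.
\]
By our assumptions, both $K_T$ and $\ddiv_Tdx$ have positive intersection with $\tau^*\beta$. Proposition \ref{prop:bound}, applied to $W\to T$ and $g=x$, yields $K_W\cdot f^*\beta>0$.

In both cases $-K_W$ has negative intersection with a nef divisor.
\end{proof}

\section{Construction of the fibrations}\label{s:construction}

Let $S=\mbP^1\times\mbP^1$ with affine coordinates $(x,y)$. Denote by $F_x$ and $F_y$ the classes of $\{x=\mathrm{const}\}$ and $\{y=\mathrm{const}\}$, as well as their pullbacks.

\subsection{A $\mbP^1$-bundle with an inseparable multisection}

Let $\phi_0\colon X_0\to S$ be the $\mbP^1$-bundle with fibre coordinate $z$ over $\{y\neq\infty\}$ and fibre coordinate $z'$ over $\{y\neq0\}$, where
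\[
z'=1/z\ \text{ if }p>2,\qquad z'=z/y\ \text{ if }p=2.
\]
Let $\Sigma$ be the closure of $\{z^p=y\}$. In the second chart it is given by $z'^p=1/y$. Let $\sigma$ be the closure of $\{z=\infty\}$. Set
\[
a=\begin{cases}2/p&\text{if }p>2,\\ 4/5&\text{if }p=2,\end{cases}
\qquad c=a-\tfrac1p,\qquad \Theta=a\Sigma+(2-ap)\sigma.
\]
Note that $\sigma$ occurs in $\Theta$ only for $p=2$. The involution $\iota(x,y,z)=(1/x,1/y,z')$ of $X_0$ preserves $\Theta$.

For $p>2$ we have $K_{X_0}\sim-2F_x-2F_y-2\sigma$ and $\Sigma\sim F_y+p\sigma$. For $p=2$ we have $K_{X_0}\sim-2F_x-3F_y-2\sigma$ and $\Sigma\sim2F_y+2\sigma$. In both cases
\begin{equation}\label{eq:theta}
K_{X_0}+\Theta\sim_{\mbQ}-2F_x-2(1-c)F_y.
\end{equation}

Let $P\in S$ be a point with $y(P)\neq\infty$. We call local parameters $(u,w)$ at $P$ \emph{adapted} if $w=y-g^p$ for some $g\in\mcO_{S,P}$. Then $t=z-g$ is a fibre coordinate over a neighbourhood of $P$, and
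\begin{equation}\label{eq:adapted}
dw=dy,\qquad \Theta=a\{t^p=w\}+(2-ap)\{t=\infty\}.
\end{equation}
At points with $y=\infty$ we define adapted parameters and $t$ by applying $\iota$.

\subsection{Toroidal modifications}\label{ss:toroidal}

Fix finitely many points $P\in S$, with adapted parameters $(u,w)$ at each. At each point fix also finitely many primitive vectors $v=(i,j)\in\mbZ_{>0}^2$ such that $j=1$ or $p\mid j$.

Let $\pi\colon Z\to S$ be the toroidal blow-up defined at each $P$ by subdividing the positive quadrant along these vectors. Its exceptional curves $E_v$ correspond to the monomial valuations with $v(u)=i$ and $v(w)=j$. The surface $Z$ is projective and $\mbQ$-factorial.

\begin{lemma}\label{lem:classes}
Set $N=\ddiv_Zdy$. Then
\[
K_Z\sim-2F_x-2F_y+\sum_v(i+j-1)E_v,\qquad N\sim-2F_y+\sum_{v\,:\,p\mid j}jE_v.
\]
\end{lemma}

\begin{proof}
The first formula is the toric discrepancy formula. For the second, note that $\ddiv_Sdy=-2\{y=\infty\}$. Near each $P$, the form $dy$ is the product of $dw$ and a local equation of this divisor. So it suffices to compute $\ord_{E_v}dw$.

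Choose toric coordinates $(s,r)$ in which $E_v=\{s=0\}$ and $r$ is a unit along $E_v$. Then $w=s^jr^l$ with $\gcd(j,l)=1$, and
\[
dw=s^jr^l\Big(j\frac{ds}{s}+l\frac{dr}{r}\Big).
\]
The order is $0$ if $j=1$, and it is $j$ if $p\mid j$.
\end{proof}

\begin{proposition}\label{prop:model}
Let $B\sim_{\mbQ}2F_x+2(1-c)F_y$ be an effective $\mbQ$-divisor on $S$. Assume that
\[
\lambda_v:=i+j-pc\lfloor j/p\rfloor-v(B)\leq1
\]
for every chosen vector $v=(i,j)$. Then there exist a projective $\mbQ$-factorial log pair $(X,\Delta)$ and a Mori fibre space $\phi\colon X\to Z$ with generic fibre $\mbP^1$ such that
\begin{enumerate}
\item $K_X+\Delta\sim_{\mbQ}0$,
\item $(X,\Delta)$ is crepant birational to $(X_0,\Theta+\phi_0^*B)$, and
\item $\Delta=\Theta_X+\phi^*\big(\pi_*^{-1}B+\sum_v(1-\lambda_v)E_v\big)$, where $\Theta_X$ is the strict transform of $\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
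Fix one of the points $P$. Choose a neighbourhood of $P$ on which $(u,w)$ defines an \'etale map to $\mbA^2$, with $P$ the only preimage of the origin. For every ray $v=(i,j)$ of the subdivided quadrant, including $(1,0)$ and $(0,1)$, put
\[
\tilde v=(i,j,\lfloor j/p\rfloor)\in\mbZ^3.
\]
Consider the simplicial fan with maximal cones $\langle\tilde v,\tilde v',\pm e_3\rangle$, where $v$ and $v'$ are adjacent rays. The associated toric threefold, with coordinates $(u,w,t)$, is proper over the toric blow-up of $\mbA^2$. Over $\mbA^2\setminus\{0\}$ it is the product with $\mbP^1_t$. We pull it back to our neighbourhood and glue it to $X_0$. Doing this at every $P$ gives a normal threefold $X$ and a proper morphism $\phi\colon X\to Z$.

The fan shows that all fibres of $\phi$ are irreducible curves, and that $\phi^*E_v$ is the prime divisor $D_v$ attached to $\tilde v$. The threefold $X$ has simplicial toric singularities, so it is klt and $\mbQ$-factorial. On each toric model, $-K_X$ equals $\{t=0\}+\{t=\infty\}$ up to a pullback from the base. Hence $-K_X$ is $\phi$-ample and $X$ is projective. The generic fibre is $\mbP^1$, and every prime divisor of $Z$ has irreducible preimage. Thus $\rho(X/Z)=1$.

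By \eqref{eq:theta}, there are $m>0$ and a rational $m$-canonical form $\omega$ with $\Theta+\phi_0^*B=-\frac1m\ddiv_{X_0}\omega$. Define $\Delta=-\frac1m\ddiv_X\omega$. Then (1) and (2) hold.

The divisors on $X$ which are exceptional over $X_0$ are the $D_v$. Put $n=\lfloor j/p\rfloor$. The monomial valuation $\tilde v$ has value $\min(pn,j)=pn$ on $t^p-w$, and value zero on the divisor $\{t=\infty\}$. By \eqref{eq:adapted}, the log discrepancy of $D_v$ is
\[
i+j+n-apn-v(B)=\lambda_v.
\]
This proves (3), which shows that $\Delta$ is effective.
\end{proof}

\subsection{Characteristics two and three}

Assume that $p\in\{2,3\}$. Consider the diagonal and the graph of Frobenius,
\[
C_0=\{y=x\}\sim F_x+F_y,\qquad C_1=\{y=x^p\}\sim pF_x+F_y.
\]
They are preserved by $\iota$ and meet transversally at the $p+1$ points $(b,b)$ with $b\in\mbP^1(\mbF_p)$.

\begin{lemma}\label{lem:klt}
Let $G$ be either $C_1$ or a fibre $\{y=b\}$. Let $0\leq\gamma_0,\gamma<1$ be rational numbers with $a+\gamma<1+\frac1p$. Then $\big(X_0,\Theta+\phi_0^*(\gamma_0C_0+\gamma G)\big)$ is klt.
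\end{lemma}

\begin{proof}
We work over a neighbourhood of a point $P\in S$. Using $\iota$, we may assume that $y(P)\neq\infty$. There are adapted parameters $(u,w)$ at $P$ such that $G=\{w=0\}$ if $P\in G$, and $C_0=\{u=0\}$ if $P\in C_0$. Indeed, $G$ has an equation of the form $y-g^p$, and $d(y-x)\wedge dy$ does not vanish.

By \eqref{eq:adapted}, our boundary is then bounded above by the \'etale pullback of the boundary of the product of $(\mbA^1_u,\gamma_0\{u=0\})$ and
\[
\big(\mbA^1_w\times\mbP^1_t,\ a\{t^p=w\}+\gamma\{w=0\}+(2-ap)\{t=\infty\}\big).
\]
This surface pair has simple normal crossings except at the origin, where two smooth curves have contact of order $p$. It is resolved by $p$ blow-ups. Their log discrepancies are $l+1-l(a+\gamma)$ for $1\leq l\leq p$, and these are positive. The product of this resolution with $\mbA^1_u$ is a log resolution, and the lemma follows.
\end{proof}

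\begin{proof}[Proof of Theorem \ref{thm:main}]
At each $P\in C_0\cap C_1$ take the adapted parameters $u=y-x$ and $w=y-x^p$, or their images under $\iota$ if $P=(\infty,\infty)$. Take the two vectors $(i,1)$ and $(1,j)$, and the divisor $B$, given in the table below. Here $G=\{y=b\}$ for some $b\in k\setminus\mbF_3$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
p&c&i&j&B&\lambda_{(i,1)}&\lambda_{(1,j)}\\\hline
2&\frac3{10}&3&6&\frac45C_0+\frac35C_1&1&\frac45\\
3&\frac13&2&3&\frac56C_0+\frac7{18}C_1+\frac19G&\frac{17}{18}&1
\end{array}
\]
The class of $B$ is $2F_x+\frac75F_y$ for $p=2$ and $2F_x+\frac43F_y$ for $p=3$. So Proposition \ref{prop:model} applies and gives $(X,\Delta)$ and $\phi\colon X\to Z$.

\smallskip
\emph{Step 1: the pair $(X,\Delta)$ is klt.} It is enough to check this for $(X_0,\Theta+\phi_0^*B)$. For $p=2$, Lemma \ref{lem:klt} applies because $\frac45+\frac35<\frac32$. For $p=3$, write
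\[
B=\tfrac79\big(\tfrac56C_0+\tfrac12C_1\big)+\tfrac29\big(\tfrac56C_0+\tfrac12G\big).
\]
Lemma \ref{lem:klt} applies to both brackets because $\frac23+\frac12<\frac43$. A convex combination of klt boundaries is klt.

\smallskip
\emph{Step 2: the surface $Z$ satisfies (2).} Let $V_P$ and $E_P$ be the exceptional curves over $P$ attached to $(i,1)$ and $(1,j)$, respectively. Put $V=\sum_PV_P$ and $E=\sum_PE_P$. From now on $C_0$ and $C_1$ denote the strict transforms on $Z$. The total transforms are $C_0+iV+E$ and $C_1+V+jE$.

Over $P$, the curves $C_0,V_P,E_P,C_1$ correspond to the consecutive rays $(1,0),(i,1),(1,j),(0,1)$. With $d=ij-1$ we get
\begin{gather*}
C_0\cdot V_P=E_P\cdot C_1=1,\qquad C_0\cdot E_P=V_P\cdot C_1=0,\qquad V_P\cdot E_P=\tfrac1d,\\
V_P^2=-\tfrac jd,\qquad E_P^2=-\tfrac id,\qquad C_0^2=2-(p+1)i,\qquad C_1^2=2p-(p+1)j.
\end{gather*}
By Lemma \ref{lem:classes},
\[
K_Z\sim-2F_x-2F_y+iV+jE,\qquad N\sim-2F_y+jE.
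\]
The next table defines $\alpha$ and $\beta$ and lists their intersection numbers.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|cccc|cc}
p&&F_x&F_y&V_P&E_P&K_Z&N\\\hline
2&\alpha=3C_0+7V&3&3&\frac9{17}&\frac7{17}&\frac3{17}&\frac{24}{17}\\
2&\beta=3C_1+14E&3&6&\frac{14}{17}&\frac9{17}&-\frac{18}{17}&-\frac{42}{17}\\\hline
3&\alpha=2C_0+3V&2&2&\frac15&\frac35&\frac45&\frac{16}5\\
3&\beta=C_0+6F_x&1&7&1&0&-8&-14
\end{array}
\]
Each of these four divisors is effective. It has degree zero on the curve $C_0$ or $C_1$ in its support, and by the table it has positive degree on its other components. Hence it is nef. Moreover,
\[
\Big(K_Z-\big(1-\tfrac1p\big)N\Big)\cdot\beta=
\begin{cases}3/17&\text{if }p=2,\\ 4/3&\text{if }p=3.\end{cases}
\]
Theorem \ref{thm:criterion} now gives (2).

\smallskip
\emph{Step 3: the divisor $\Delta$ is big.} Let $D=\beta$ if $p=2$, and $D=\alpha$ if $p=3$. The second table shows that $D^2>0$, so $D$ is big. By the first table and Proposition \ref{prop:model}(3), the support of $\Delta$ contains that of $\Theta_X+\phi^*D$. Since $\Theta_X$ is $\phi$-ample, $\Theta_X+m\phi^*D$ is big for $m\gg0$. Thus $\Delta$ is big.

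Finally, write $\Delta\sim_{\mbQ}A+R$ with $A$ ample and $R\geq0$, and set $\Delta'=(1-\epsilon)\Delta+\epsilon R$. Log resolutions exist in dimension three (\cite{cp}), so $(X,\Delta')$ is klt for $0<\epsilon\ll1$. As $-(K_X+\Delta')\sim_{\mbQ}\epsilon A$, the threefold $X$ is of Fano type.
\end{proof}

\begin{remark}
By Lemma \ref{lem:classes},
\[
-(K_Z-cN)\sim_{\mbQ}\pi_*^{-1}B+\sum_v(1-\lambda_v)E_v\geq0,
\]
and $0<c<1-\frac1p$. The segment $\{K_Z-sN\mid 0\leq s\leq1-\frac1p\}$ joins the canonical classes of $Z$ and of its cover $T$ with function field $k(x,y^{1/p})$. So an interior point of this segment is anti-effective, although no finite cover of $Z$ has anti-effective canonical divisor. This supports the suggestion in \cite[Introduction]{witaszek} that the right base is an object lying between $T$ and $Z$.
\end{remark}

\subsection{Characteristic at least five}

\begin{proof}[Proof of Theorem \ref{thm:allp}]
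Here $c=\frac1p$. Let $\ell_1=\{x=0\}$ and $\ell_2=\{y=0\}$, and set
\[
B=2\ell_1+\big(2-\tfrac2p\big)\ell_2.
\]
We apply Subsection \ref{ss:toroidal} to the following data.
\begin{itemize}
\item At $2p+1$ points $(0,b)$ with $b\in k^*$, take the parameters $(x,y-b)$ and the vector $(p-2,p)$. Then $\lambda_v=1$.
\item At four points $(b,0)$ with $b\in k^*$, take the parameters $(x-b,y)$ and the vector $(1,1)$. Then $\lambda_v=\frac2p$.
\end{itemize}
Proposition \ref{prop:model} gives $(X,\Delta)$ and $\phi\colon X\to Z$. The only horizontal coefficient of $\Delta$ is $\frac2p$.

Let $E$ and $V$ be the sums of the exceptional curves of the first and second kind, respectively. By Lemma \ref{lem:classes},
\[
K_Z\sim-2F_x-2F_y+(2p-3)E+V,\qquad N\sim-2F_y+pE.
\]
Put $n=(2p+1)(p-2)$. The strict transform of $\ell_1$ has self-intersection $-n/p$ and degree $1/p$ on each component of $E$. The strict transform of $\ell_2$ has self-intersection $-4$ and degree one on each component of $V$. Denote these transforms by the same letters, and set
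\[
\alpha=p\ell_1+nF_y,\qquad\beta=\ell_2+4F_x.
\]
These divisors are nef, because $\alpha\cdot\ell_1=\beta\cdot\ell_2=0$. Since $\alpha\cdot V=\beta\cdot E=0$, we find
\begin{align*}
K_Z\cdot\alpha&=-2n-2p+(2p+1)(2p-3)=1,& N\cdot\alpha&=p(2p-1),\\
K_Z\cdot\beta&=-6,& N\cdot\beta&=-8.
\end{align*}
Hence $\big(K_Z-(1-\frac1p)N\big)\cdot\beta=2-\frac8p>0$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Applications}\label{s:applications}

In this section $p\in\{2,3\}$ and $\phi\colon X\to Z$ is as in Theorem \ref{thm:main}. We fix a klt pair $(X,\Delta')$ with $-(K_X+\Delta')$ ample.

\subsection{Singularities of the base}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $H$ be a very ample divisor on $Z$, and set
\[
U=\Spec\bigoplus_{m\geq0}H^0(Z,mH),\qquad
\widetilde U=\Spec_Z\bigoplus_{m\geq0}\mcO_Z(mH),\qquad
Y=X\times_Z\widetilde U.
\]
The morphism $\widetilde U\to U$ is projective and birational. It contracts the zero section $Z_0\simeq Z$ to the vertex and is an isomorphism elsewhere. Thus $Y\to U$ is a contraction with generic fibre $\mbP^1$.

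The projection $r\colon Y\to X$ is a line bundle. Its zero section $Y_0$ satisfies $Y_0\sim-r^*\phi^*H$ and $K_Y+Y_0\sim r^*K_X$. Put
\[
\Delta_Y=r^*\Delta'+(1-\epsilon)Y_0\qquad\text{for a rational }0<\epsilon\ll1.
\]
Pulling back a log resolution of $(X,\Delta')$ shows that $(Y,\Delta_Y)$ is klt. Further,
\[
-(K_Y+\Delta_Y)\sim_{\mbQ}r^*\big(-K_X-\Delta'-\epsilon\phi^*H\big)
\]
is the pullback of an ample divisor on $X$. Since $Y\to X\times U$ is finite, it is ample over $U$. This proves (1).

Suppose that $W\to U$ is a finite cover and $(W,\Delta_W)$ is log canonical. Let $h\colon\widetilde W\to\widetilde U$ be the normalisation of $\widetilde U$ in $k(W)$, and let $g\colon\widetilde W\to W$ be the induced birational morphism. Write $h^*Z_0=\sum_i m_iD_i$. The $D_i$ are exactly the $g$-exceptional divisors, and each is contracted to a point. We have
\[
K_{\widetilde W}+g_*^{-1}\Delta_W+\sum_i(1-\lambda_i)D_i=g^*(K_W+\Delta_W)
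\qquad\text{with all }\lambda_i\geq0.
\]
Order the indices so that $s=\lambda_1/m_1$ is the largest of the ratios $\lambda_i/m_i$. Adding $s\,h^*Z_0$ to both sides gives
\[
K_{\widetilde W}+D_1+R=g^*(K_W+\Delta_W)+s\,h^*Z_0,
\]
where
\[
R=g_*^{-1}\Delta_W+\sum_{i\neq1}(1-\lambda_i+sm_i)D_i
\]
is effective and does not contain $D_1$.

Let $\overline D_1$ be the normalisation of $D_1$. It is a finite cover $f\colon\overline D_1\to Z$. By adjunction (\cite[Definition 4.2 and Proposition 4.5]{kollar}), the $\mbQ$-Cartier divisor $K_{\widetilde W}+D_1+R$ restricts to $K_{\overline D_1}+R_1$ with $R_1\geq0$. Since $Z_0|_{Z_0}\sim-H$, we obtain
\[
-K_{\overline D_1}\sim_{\mbQ}R_1+sf^*H\succeq0.
\]
This contradicts Theorem \ref{thm:main}(2).
\end{proof}

\subsection{Frobenius splittings}

\begin{proof}[Proof of Theorem \ref{thm:fsplit}]
Suppose that $V\to X$ is a surjective morphism from a globally $F$-split normal projective variety. Let $V\to W\to Z$ be the Stein factorisation of the composite with $\phi$. Pushing forward a splitting of $\mcO_V\to F_*\mcO_V$ gives a splitting of $\mcO_W\to F_*\mcO_W$. By duality for Frobenius on the smooth locus, this splitting is a nonzero section of $\mcO_W((1-p)K_W)$. Hence $-K_W\succeq0$, which contradicts Theorem \ref{thm:main}(2).
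\end{proof}

\end{document}
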